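\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\quo}[1]{\overline{#1}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\corad}{corad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hermitian Forms over Hereditary Orders]
{Rationally Isomorphic Hermitian Forms over Hereditary Orders:
A Counterexample and a Short Proof}
\author{Claude}
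\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a semilocal Dedekind domain in which $2$ is invertible. A theorem
of Bayer-Fluckiger and First asserts that a nearly unimodular hermitian form
on a given projective module over a hereditary $R$-order is determined by its
coradical and its rational isomorphism class. We show that this is false as
stated, even for unimodular forms of rank one. We determine exactly the
orders with involution for which it is true, and give a short proof that
covers all of them. The same proof counts the isomorphism classes in the
remaining cases.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Let $R$ be a semilocal principal ideal domain with fraction field $F\neq R$,
and suppose $2\in R^\times$. It is classical that a unimodular quadratic form
over $R$ is determined by its extension to $F$; an elementary proof for
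valuation rings is in \cite{Fi}. Auel, Parimala and Suresh
\cite[Cor.~3.8]{APS} obtained the same conclusion for forms of square-free
determinant.

Bayer-Fluckiger and First \cite{BF} proposed a noncommutative generalization.
Let $A$ be a hereditary $R$-order, $\sigma$ an $R$-involution of $A$, and $u$
a central element with $u^\sigma u=1$. A $u$-hermitian form $f$ on a finitely
generated projective module $P$ is \emph{nearly unimodular} if its
\emph{coradical}, the cokernel of the induced map $P\to P^*$, is a semisimple
$A$-module. Their main theorem \cite[Th.~4.1]{BF} has two parts. The second is
part (ii) of the theorem below. The first asserts that every such
$(A,\sigma,u)$ has the following property.
\begin{enumerate}
\item[(S)] \emph{If $f,f'$ are nearly unimodular $u$-hermitian forms on the
same module, with isomorphic coradicals, and $f_F\cong f'_F$, then
$f\cong f'$.}
\end{enumerate}
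This assertion is false, so it cannot be proved in its stated generality.

\begin{example}\label{EX:split}
Let $R=\Z_{(3)}\cap\Z_{(5)}$ and $u=1$, and put
\[
A=\begin{bmatrix}R&15R\\R&R\end{bmatrix},\qquad
\begin{bmatrix}a&b\\c&d\end{bmatrix}^\sigma
=\begin{bmatrix}d&b\\c&a\end{bmatrix},\qquad
s=\begin{bmatrix}4&15\\1&4\end{bmatrix}.
\]
The order $A$ is hereditary (\cite[Th.~39.14 and \S40]{Re}). Since
$s^\sigma=s$ and $\det s=1$, the forms $f(x,x')=x^\sigma x'$ and
$f'(x,x')=x^\sigma sx'$ on $P=A$ are hermitian and unimodular. An isometry
from $f'$ to $f$ is left multiplication by some $y=\mat abcd$ with
$y^\sigma y=s$, that is,
\[
ad+bc=4,\qquad 2bd=15,\qquad 2ac=1 .
\]
The matrix $y=\mat{1}{3}{1/2}{5/2}$ is a solution, so $f_\Q\cong f'_\Q$. In
any solution, $ad$ and $bc$ have sum $4$ and product $15/4$, so $bc$ is $3/2$
or $5/2$. But $y\in A$ would give $bc\in15R$. Hence $f\not\cong f'$.
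\end{example}

Example~\ref{EX:DVR} is a counterexample over a discrete valuation ring.
Remark~\ref{RM:gap} identifies the step of \cite{BF} that fails.

\medskip

We shall prove (S) for every $(A,\sigma,u)$ for which it is true. The algebra
$A_F$ is semisimple, and $A$ is a product of orders in its simple factors.
Call a simple factor \emph{orthogonal} if it is stable under $\sigma$ and, on
this factor, either $\sigma$ is orthogonal and $u=1$, or $\sigma$ is
symplectic and $u=-1$. Call a prime of the center of such a factor
\emph{critical} if it lies over a maximal ideal of $R$ and the completion of
$A$ at this prime is a non-maximal order in a split algebra.

\begin{thm*}[cf.\ Th.~\ref{TH:main}]
Let $A,\sigma,u$ be as above.
\begin{enumerate}[\rm(i)]
\item Property {\rm(S)} holds if and only if each orthogonal factor of $A_F$
either has no critical prime, or is split and has exactly one.
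\item Every unimodular $u$-hermitian space over $A_F$ is extended from a
nearly unimodular space over $A$, and from only finitely many up to
isomorphism.
\item Forms $f,f'$ satisfying the hypotheses of {\rm(S)} always become
isomorphic over every completion of $R$. For fixed $f$, the number of
isomorphism classes of such $f'$ is an explicit power of $2$.
\end{enumerate}
\end{thm*}

In particular, (S) holds for maximal orders, for complete $R$, and whenever
there is no orthogonal factor.

\medskip

The proof in \cite{BF} passes to unimodular forms in a category of morphisms,
transfers to an endomorphism ring, cancels summands, and ends with a valuation
computation in block matrices. None of these steps is needed here. We regard
$f$ and $f'$ as lattices in one hermitian space. Each lattice has two residue
forms, and intersecting the lattices shows that their residue forms agree.
Over a complete ring, a binomial series then gives an isometry. In general,
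weak approximation leaves only the signs of the determinants of the local
isometries to be examined, and these signs are the obstruction to (S).

Most of the tools are old. Residue forms go back to Springer. Their use
together with maximal lattices follows Scharlau \cite[Ch.~5--6]{Sc} and
Bayer-Fluckiger and Taelman \cite{BT}, and Proposition~\ref{PR:residue} is a
variant of the invariance of the residue Witt class, proved by Zassenhaus'
butterfly argument. Self-dual lattice chains are standard in Bruhat--Tits
theory \cite{BrT}. We claim no novelty for the statement over complete rings;
besides \cite{BF}, see \cite{Ri} and \cite{FM} for earlier work on local
orders. The reduction to signs by weak approximation is the method of
\cite{BFp}, where the size of the genus of a unimodular form over an arbitrary
order is shown to be a power of $2$. Injectivity is known to fail for some
other group schemes of Bruhat--Tits type, see \cite{BFH} and \cite{Z}. To our
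knowledge, the failure of (S), the criterion in (i) and the exact count in
(iii) are new.

\medskip

Sections~\ref{S:forms} and~\ref{S:orders} collect standard material on
hermitian forms and hereditary orders. Section~\ref{S:lattices} compares
nearly unimodular lattices and settles the complete case.
Section~\ref{S:main} computes the signs and proves the theorem.

\section{Hermitian Forms}\label{S:forms}

Modules are finitely generated right modules. A $u$-hermitian form is a
biadditive map satisfying $f(xa,yb)=a^\sigma f(x,y)b$ and
$f(x,y)=f(y,x)^\sigma u$. The letter $\fp$ ranges over the maximal ideals of
$R$, and $\hat R_\fp$, $\hat F_\fp$, $\hat A_\fp$, \dots\ denote completions.

\subsection{Forms on Semisimple Modules}\label{SS:semisimple}

Let $(E,\sigma)$ be a semisimple ring with involution in which $2$ is
invertible. Let $T$ be an invertible $E$-bimodule with an additive involution
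$t\mapsto\tilde t$ such that $\widetilde{atb}=b^\sigma\tilde t a^\sigma$. A
\emph{$T$-valued hermitian form} is defined as above, the symmetry condition
being $f(x,y)=\widetilde{f(y,x)}$. The functor $X\mapsto X^*=\Hom_E(X,T)$,
with $(\phi a)(x)=a^\sigma\phi(x)$, is a duality on $E$-modules. We write
$H(X)$ for the hyperbolic space on $X\oplus X^*$.

In a nondegenerate space, the isotypic component of a simple module $S$ is
orthogonal to all components but that of $S^*$. So either it is nondegenerate,
or it is totally isotropic and in duality with a different component.

\begin{lem}\label{LM:hyperbolic}
Let $N,N'$ be nondegenerate $T$-valued hermitian spaces which are isomorphic
as modules. If they have totally isotropic submodules $X,X'$ such that
$X^\perp/X$ and $X'^\perp/X'$ are isometric, then $N$ and $N'$ are isometric.
\end{lem}

\begin{proof}
A complement $Q$ of $X$ in $X^\perp$ is isometric to $X^\perp/X$, and a
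complement $Y$ of $X$ in $Q^\perp$ is in duality with $X$. Define
$\phi:Y\to X$ by $f(\phi y,y')=f(y,y')$ for $y,y'\in Y$, where $f$ is the form
on $N$. The elements $y-\frac12\phi y$ make up a totally isotropic complement
of $X$ in $Q^\perp$. Thus $N\cong Q\perp H(X)$, and likewise
$N'\cong Q\perp H(X')$.

It follows that $H(X)\cong H(X')$ as modules. Both are orthogonal sums of
planes $H(S)\cong H(S^*)$ with $S$ simple, and the module determines how many
planes belong to each pair $\{S,S^*\}$. So they are isometric.
\end{proof}

\subsection{Isometry Groups}\label{SS:groups}

Let $B$ be a finite-dimensional semisimple $F$-algebra with an involution
$\sigma$ whose fixed central elements are exactly $F$. We then call
$(B,\sigma)$ \emph{central simple}. Let $(V,h)$ be a nonzero unimodular
$u$-hermitian space over $B$, let $*$ be the adjoint involution of
$\End_B(V)$, and let $G$ be the algebraic group of isometries of $h$. Over an
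algebraic closure, $G$ becomes $\mathrm{O}_m$ if $B$ is orthogonal in the sense
of the introduction, and $\mathrm{GL}_m$ or $\mathrm{Sp}_m$ otherwise
(\cite[Th.~4.2 and \S23]{KMRT}). Define $\delta:G\to\{\pm1\}$ to be the reduced
norm in the orthogonal case and $1$ otherwise. Its kernel $G^0$ is
geometrically irreducible.

The next two lemmas are classical; for the first, see Kneser \cite[\S2.6]{Kn}.

\begin{lem}\label{LM:Kneser}
In the orthogonal case, $\delta$ takes the value $-1$ on $G(F)$ if and only if
$B$ is split. This remains true after any extension of $F$.
\end{lem}

\begin{proof}
If $B$ is split, $G$ is the group of a quadratic form and contains a
reflection. In general, the eigenvalues of an orthogonal matrix other than
$\pm1$ come in inverse pairs. So $\delta(g)=(-1)^k$ with
$k=\dim_FW/\deg B$, where $W\subseteq V$ is the generalized $(-1)$-eigenspace
of $g$. As $W$ is a $B$-module, $k$ is divisible by the index of $B$. This
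index is a power of $2$, since $\sigma$ is of the first kind.
\end{proof}

\begin{lem}\label{LM:density}
The group $G^0(F)$ is dense in $\prod_\fp G^0(\hat F_\fp)$.
\end{lem}

\begin{proof}
Let $\Omega\subseteq G$ be the open set where $1+g$ is invertible. The Cayley
transform $g\mapsto(1-g)(1+g)^{-1}$ identifies $\Omega$ with an open subset of
the affine space of skew-adjoint endomorphisms. Hence $\Omega\subseteq G^0$,
and $\Omega(F)$ is dense in $\prod_\fp\Omega(\hat F_\fp)$ because $F$ is dense
in $\prod_\fp\hat F_\fp$. For $g\in G^0(\hat F_\fp)$, the set
$\Omega\cap g\Omega^{-1}$ is a nonempty open subset of an affine space over an
infinite field, so it has a rational point. Thus $g$ is a product of two
elements of $\Omega(\hat F_\fp)$.
\end{proof}

\section{Hereditary Orders}\label{S:orders}

\subsection{Standard Facts}\label{SS:facts}

Let $A,\sigma,u$ be as in the introduction, and write $B=A_F$ and $J=\Jac(A)$.
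By \cite[Th.~1.7.1]{HN}, $B$ is semisimple and the center of $A$ is the
integral closure of $R$ in the center of $B$. So $(A,\sigma)$ is a product of
orders with involution, each spanning either a simple algebra or two simple
algebras exchanged by $\sigma$. Forms, coradicals and isometries decompose
accordingly, and we may treat one factor at a time. The $\sigma$-fixed central
elements of a factor make up a semilocal principal ideal domain which is finite
over $R$. Replacing $R$ by it changes neither $B$ nor $\prod_\fp\hat A_\fp$.
\emph{We therefore assume from now on that $(B,\sigma)$ is central simple over
$F$.}

A \emph{lattice} in a $B$-module $V$ is a finitely generated $A$-submodule
spanning $V$. The ring $A/J$ is semisimple, and
$J^k\subseteq\Jac(R)A\subseteq J$ for large $k$. We also use the following
facts from \cite[\S\S2, 5, 6, 39, 40]{Re}.
\begin{enumerate}[(H1)]
\item Lattices are projective $A$-modules.
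\item $J$ is invertible: $JJ^{-1}=J^{-1}J=A$ for a two-sided lattice
$J^{-1}\subseteq B$.
\item $\hat A_\fp$ is hereditary with radical $\hat J_\fp$, and
$L\mapsto(\hat L_\fp)_\fp$ is a bijection from the lattices in $V$ to the
families of lattices in the modules $\hat V_\fp$.
\item If $R$ is complete, every indecomposable projective module is isomorphic
to $eA$ for a primitive idempotent $e$. The quotient $eA/eJ$ is simple and
determines $eA$, and every simple module arises in this way.
\end{enumerate}

\begin{lem}\label{LM:chain}
Suppose $R$ is complete. A lattice $\Lambda$ is indecomposable if and only if
it spans a simple $B$-module. In this case $\Lambda J$ is its only maximal
submodule, and the lattices in $\Lambda F$ are the $\Lambda J^k$, $k\in\Z$.
\end{lem}

\begin{proof}
For a $B$-submodule $W$ of $\Lambda F$, the quotient $\Lambda/(\Lambda\cap W)$
is projective by (H1), so $\Lambda\cap W$ is a summand. This gives the first
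claim, and (H4) gives the second. Another lattice lies in $\Lambda J^k$ for a
largest $k$, and then equals $\Lambda J^k$ by the second claim.
\end{proof}

\subsection{Dual Lattices}\label{SS:duals}

Let $(V,h)$ be a unimodular $u$-hermitian space over $B$. For a lattice
$\Lambda$ in $V$, put $\Lambda^\#=\{v\in V:h(\Lambda,v)\subseteq A\}$. The form
identifies $\Lambda^\#$ with $\Lambda^*=\Hom_A(\Lambda,A)$, so
$\Lambda^{\#\#}=\Lambda$ by (H1). From (H2) and $J^\sigma=J$ we get
\begin{equation}\label{EQ:dual}
(\Lambda J^{-k})^\#=\{v\in V:h(\Lambda,v)\subseteq J^k\}=\Lambda^\#J^k
\qquad(k\in\Z).
\end{equation}
Hence $\Lambda\mapsto\Lambda^\#J^k$ is an inclusion-reversing involution on the
set of lattices. In particular, it exchanges sums and intersections.

Call a lattice $L$ \emph{nearly unimodular} if
$L^\#J\subseteq L\subseteq L^\#$. This says that $h$ restricts to a nearly
unimodular form on $L$; the coradical is $L^\#/L$. Conversely, if $(P,f)$ is
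nearly unimodular, its coradical is $R$-torsion, so $P_F\to P_F^*$ is
surjective, and bijective by comparing lengths. Therefore \emph{the isometry
classes of nearly unimodular spaces $(P,f)$ with $f_F\cong h$ correspond to the
$G(F)$-orbits of nearly unimodular lattices in $V$.}

\section{Nearly Unimodular Lattices}\label{S:lattices}

Fix $(V,h)$ as in \ref{SS:duals}.

\begin{lem}\label{LM:existence}
There is a nearly unimodular lattice in $V$.
\end{lem}

\begin{proof}
By scaling, there are lattices with $L\subseteq L^\#$. Any larger lattice with
this property lies in the noetherian module $L^\#$, so we may take $L$ maximal.
Put $N=L^\#J\cap LJ^{-1}$. Then $N\subseteq L^\#$, and
$N\subseteq LJ^{-1}+L^\#J=N^\#$ by \eqref{EQ:dual}. So $h$ is $A$-valued on
$L+N$, and $N\subseteq L$ by maximality. This means that the finite-length
module $(L^\#J+L)/L$ has zero intersection with the socle $LJ^{-1}/L$ of $V/L$.
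Hence $L^\#J\subseteq L$.
\end{proof}

\subsection{Residue Forms}

To a nearly unimodular lattice $L$ we attach the chain
\[
L_0=L^\#\ \supseteq\ L_1=L\ \supseteq\ L_2=L^\#J .
\]
For $i\in\{0,1\}$ we have $h(L_i,L_i)\subseteq J^{i-1}$ and
$L_i^\#J^i=L_{i+1}$. By \eqref{EQ:dual}, $h$ induces a nondegenerate form
\[
\quo L_i\times\quo L_i\to J^{i-1}/J^i,\qquad\text{where }\quo L_i=L_i/L_{i+1}.
\]
These two \emph{residue forms} are hermitian in the sense of
\ref{SS:semisimple}, with $E=A/J$ and $\tilde t=t^\sigma u$. The \emph{type} of
$L$ is the pair of isomorphism classes of the \emph{modules} $\quo L_0$ and
$\quo L_1$. In the rest of this section, $L$ and $M$ are nearly unimodular
lattices in $V$.

\begin{lem}\label{LM:lifting}
Any two module isomorphisms $\quo L_i\to\quo M_i$ $(i=0,1)$ are induced by a
single $B$-automorphism $x$ of $V$ with $xL_j=M_j$ for $j=0,1,2$. The lattices
$L,M$ have the same type if and only if $L\cong M$ and $L^\#/L\cong M^\#/M$ as
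modules.
\end{lem}

\begin{proof}
The module $L_0/L_2=L_0/L_0J$ is semisimple, so it splits as
$\quo L_0\oplus\quo L_1$, and similarly for $M$. The sum of the given
isomorphisms lifts to a map $x:L_0\to M_0$ by (H1), and $x$ is onto by
Nakayama's Lemma. It extends to a surjective, hence bijective, endomorphism of
$V$ with the required properties. This also proves the ``only if'' part.
Conversely, $L\cong M$ gives $L_0\cong L^*\cong M^*\cong M_0$, so
$\quo L_0\oplus\quo L_1\cong\quo M_0\oplus\quo M_1$. Now cancel
$\quo L_0\cong\quo M_0$.
\end{proof}

\begin{prp}\label{PR:residue}
If $L$ and $M$ have the same type, then $\quo L_i$ and $\quo M_i$ are isometric
for $i=0,1$.
\end{prp}

\begin{proof}
Let $X$ be the image of $L_i\cap M_{i+1}$ in $\quo L_i$. Orthogonal complements
in $\quo L_i$ are given by the involution $\Lambda\mapsto\Lambda^\#J^i$, which
exchanges $L_i$ with $L_{i+1}$ and $M_i$ with $M_{i+1}$. By the modular law,
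\[
\bigl((L_i\cap M_{i+1})+L_{i+1}\bigr)^\#J^i
=(L_{i+1}+M_i)\cap L_i=L_{i+1}+(L_i\cap M_i).
\]
So $X^\perp$ is the image of $L_i\cap M_i$. Thus $X\subseteq X^\perp$, and
$X^\perp/X$ is the quotient of $L_i\cap M_i$, equipped with the form $h$ modulo
$J^i$, by the radical of this form. This description is symmetric in $L$ and
$M$, so Lemma~\ref{LM:hyperbolic} applies.
\end{proof}

\subsection{The Complete Case}

\begin{thm}\label{TH:complete}
If $R$ is complete and $L,M$ have the same type, then $gL=M$ for some isometry
$g$ of $V$.
\end{thm}

\begin{proof}
By Proposition~\ref{PR:residue} and Lemma~\ref{LM:lifting}, some automorphism
$x$ of $V$ satisfies $xL_j=M_j$ and induces isometries $\quo L_i\to\quo M_i$.
Put $z=x^*x-1$. For $v,w\in L_i$,
\[
h(v,zw)=h(xv,xw)-h(v,w)\in J^i ,
\]
so $zL_i\subseteq L_{i+1}$ for $i=0,1$. Hence $z^2L_0\subseteq L_0J$ and
$z^k\to0$. The series $y=\sum_{k\geq0}\binom{-1/2}{k}z^k$ has coefficients in
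$\Z[\frac12]$, so it converges. Its sum is self-adjoint and satisfies
$y(1+z)y=1$, and both $y$ and $y^{-1}=(1+z)y$ preserve $L$. Then $g=xy$
satisfies $g^*g=1$ and $gL=M$.
\end{proof}

\section{Hermitian Forms over Hereditary Orders}\label{S:main}

We keep the assumption that $(B,\sigma)$ is central simple. Thus $\fp$ is
critical when $B$ is orthogonal, $\hat B_\fp$ is split and $\hat A_\fp$ is not
maximal. Call $\fp$ \emph{exceptional} for a nonzero nearly unimodular lattice
$L$ if $B$ is orthogonal, $\hat B_\fp$ is split, and all isotypic components of
both residue forms of $\hat L_\fp$ are totally isotropic. The zero lattice has
no exceptional primes.

By \ref{SS:facts}, the following is the theorem of the introduction. For a
general order, the numbers in (iii) are multiplied over the factors.

\begin{thm}\label{TH:main}
Let $n$ be the number of critical primes.
\begin{enumerate}[\rm(i)]
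\item Property {\rm(S)} holds if and only if either $n=0$, or $n=1$ and $B$ is
split.
\item For every unimodular space $(V,h)$ over $B$, the set of isometry classes
of nearly unimodular spaces $(P,f)$ with $f_F\cong h$ is finite and nonempty.
\item Let $(P,f)$ be nearly unimodular, with $b$ exceptional primes. The forms
$f'$ on $P$ with $\corad(f')\cong\corad(f)$ and $f'_F\cong f_F$ become
isometric to $f$ over every $\hat R_\fp$. They fall into exactly $2^{b-1}$
isometry classes if $b>0$ and $B$ is split, and into exactly $2^b$ otherwise.
\end{enumerate}
\end{thm}

\subsection{Exceptional Primes}

\emph{In this subsection, $R$ is complete with maximal ideal $\fp$, and $B$ is
orthogonal and split.}

\begin{prp}\label{PR:signs}
Let $L\neq0$ be a nearly unimodular lattice. Then $\fp$ is exceptional for $L$
if and only if $\delta(g)=1$ for every isometry $g$ with $gL=L$.
\end{prp}

\begin{proof}
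Suppose $\fp$ is exceptional and $gL=L$. Choosing one isotypic component from
each dual pair, write $\quo L_i=X_i\oplus Y_i$, where $X_i$ and $Y_i$ are
totally isotropic and stable under all automorphisms of the module. By
Lemma~\ref{LM:lifting}, some automorphism $t$ of $V$ stabilizes the chain of
$L$ and induces $g$ on $X_i$ and $1$ on $Y_i$, for $i=0,1$. Its adjoint $t^*$
stabilizes the chain too, and induces $1$ on $X_i$ and $g^{-1}$ on $Y_i$. So
$t^{-1}gt^*=1+z$ with $zL_i\subseteq L_{i+1}$. As before $z^k\to0$, so the
eigenvalues of $z$ have positive valuation. Since $\Nrd(t^*)=\Nrd(t)$, we get
$\delta(g)=\Nrd(1+z)\equiv1\pmod\fp$. Hence $\delta(g)=1$.

Suppose $\fp$ is not exceptional; we construct a reflection preserving $L$.
Some $\quo L_i$ has a nonzero nondegenerate isotypic component $N$. It is a sum
of copies of $eA/eJ$ for a primitive idempotent $e$. As $Ne$ generates $N$, we
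have $h(L_ie,L_ie)\not\subseteq J^i$.

The restriction of $h$ to $Ve$ is symmetric. Indeed, write
$B=\mathrm{M}_r(F)$ and $a^\sigma=\beta^{-1}a^{\mathsf T}\beta$, where
$\beta^{\mathsf T}=u\beta$ because $B$ is orthogonal. Then $a\mapsto\beta a$
turns $a\mapsto a^\sigma u$ into transposition. It maps $e^\sigma Be$ onto
$e^{\mathsf T}Be$, which consists of symmetric matrices since $e$ has rank one
(Lemma~\ref{LM:chain}). So $a^\sigma u=a$ on $e^\sigma Be$, as needed.

By polarization, there is $v\in L_ie$ with $h(v,v)\notin J^i$.
Lemma~\ref{LM:chain}, applied to the lattice $e^\sigma J^{i-1}$, shows that
\[
h(v,v)A=e^\sigma J^{i-1}\supseteq h(v,L_i).
\]
So every $w\in L_i$ can be written as $va+w'$ with $a\in A$ and $h(v,w')=0$.
The $B$-module $vB$ is simple and nondegenerate. The isometry $g$ equal to $-1$
on $vB$ and to $1$ on $(vB)^\perp$ has $\delta(g)=-1$, and $gw=w-2va\in L_i$.
Thus $g$ stabilizes $L_i$ and its dual, and one of these is $L$.
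\end{proof}

\begin{lem}\label{LM:critical}
If $A$ is maximal, $\fp$ is exceptional for no lattice. If $A$ is not maximal,
$\fp$ is exceptional for some nearly unimodular lattice in the hyperbolic space
$H(B)$.
\end{lem}

\begin{proof}
A maximal order is isomorphic to $\mathrm{M}_r(R)$ and has only one simple
module. So each residue form is isotypic, and the first claim follows.

The space $H(B)$ is an orthogonal sum of copies of $H(Y)=Y\oplus Y^*$, where
$Y$ is the simple $B$-module, so it suffices to treat $H(Y)$. Take a lattice
$\Lambda$ in $Y$ and its dual $\Lambda'$ in $Y^*$. By \eqref{EQ:dual}, the
lattices $\Lambda\oplus\Lambda'$ and $\Lambda J\oplus\Lambda'$ are nearly
unimodular, and each has just one nonzero residue form. These forms live on
\[
\Lambda/\Lambda J\oplus\Lambda'/\Lambda'J\qquad\text{and}\qquad
\Lambda/\Lambda J\oplus\Lambda'J^{-1}/\Lambda',
\]
respectively, and all four summands are simple and totally isotropic. If $\fp$
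is exceptional for neither lattice, the two summands are isomorphic in both
cases. By (H4), $\Lambda\cong\Lambda'$ and $\Lambda\cong\Lambda'J^{-1}$, whence
$\Lambda\cong\Lambda J$. Lemma~\ref{LM:chain} now shows that all indecomposable
projective modules are isomorphic to $\Lambda$. So
$A\cong\End_A(\Lambda^r)=\mathrm{M}_r(R)$ is maximal.
\end{proof}

\subsection{Proof of Theorem~\ref{TH:main}}

We begin with (iii), and may assume $P\neq0$. View $P$ as a lattice $L$ in
$V=P_F$. By \ref{SS:duals} and Lemma~\ref{LM:lifting}, we must count the
$G(F)$-orbits of nearly unimodular lattices of the same type as $L$. Let
$K_\fp$ be the stabilizer of $\hat L_\fp$ in $G(\hat F_\fp)$, an open subgroup,
and put
\[
\hat G=\prod_\fp G(\hat F_\fp),\qquad
\hat G^0=\prod_\fp G^0(\hat F_\fp),\qquad K=\prod_\fp K_\fp .
\]
Being nearly unimodular of a given type can be checked on completions.
Theorem~\ref{TH:complete} therefore gives the local isometries in (iii), and
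together with (H3) it identifies our set of lattices with $\hat G/K$. By
Lemma~\ref{LM:density}, for every $g\in\hat G$,
\[
G(F)gK\supseteq G^0(F)\,(\hat G^0\cap gKg^{-1})\,g=\hat G^0g .
\]
So $\delta:\hat G\to\prod_\fp\{\pm1\}$ induces a bijection
\begin{equation}\label{EQ:classes}
G(F)\backslash\hat G/K\ \longrightarrow\
\delta(\hat G)\big/\delta(G(F))\,\delta(K).
\end{equation}
If $B$ is not orthogonal, the right side is trivial and $b=0$. Otherwise,
Lemma~\ref{LM:Kneser} and Proposition~\ref{PR:signs} give
$\delta(\hat G)/\delta(K)=\{\pm1\}^b$, with one factor for each exceptional
prime. By Lemma~\ref{LM:Kneser} again, the image of $G(F)$ in this group is the
diagonal if $B$ is split, and is trivial if not. This proves (iii).

By Lemma~\ref{LM:critical}, exceptional primes are critical, so $b\leq n$. The
same lemma provides a lattice in $H(\hat B_\fp)$ at each critical prime. Taking
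any nearly unimodular lattices at the other primes and applying (H3), we obtain
a lattice in $H(B)$ with $b=n$. Now (i) follows from (iii).

In (ii), existence is Lemma~\ref{LM:existence}. The module
$\quo L_0\oplus\quo L_1$ is a quotient of $L_0/L_0\Jac(R)$, whose length over
$R$ depends only on $\dim_FV$. As $A$ has finitely many simple modules, there
are finitely many types. Each type contains finitely many orbits by (iii).
\qed

\subsection{Corollaries and Remarks}

\begin{cor}\label{CR:cases}
For an arbitrary hereditary order $A$, property {\rm(S)} holds if $A$ is
maximal, if $A_F$ has no orthogonal factor, or if $R$ is a complete discrete
valuation ring.
\end{cor}

\begin{proof}
In the first two cases there is no critical prime. In the third, apply
Theorem~\ref{TH:complete} and Lemma~\ref{LM:lifting} to each factor.
\end{proof}

Hence the results of \cite{BF} on maximal orders and on forms with a finite
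group action, Theorems~4.7 and~7.2 there, remain valid.

\begin{example}\label{EX:DVR}
Let $R=\Z_{(5)}$ and $u=1$. Let $B$ be the quaternion algebra over $\Q$ with
$i^2=-1$, $\theta^2=-5$ and $\theta i=-i\theta$, and let
$A=R[i]\oplus\theta R[i]$. Since $\sqrt{-1}\in\Z_5$, the completion of $A$ is
isomorphic to $\mat{\Z_5}{5\Z_5}{\Z_5}{\Z_5}$, so $A$ is hereditary. For
$z,w\in\Q(i)$ put $(z+\theta w)^\sigma=\bar z+\theta w$. This is an orthogonal
involution preserving $A$, and
\[
(z+\theta w)^\sigma(z+\theta w)=z\bar z-5w\bar w+2\theta zw .
\]
The right side equals $-1$ exactly when $z=0$ and $w\bar w=1/5$. This holds for
$w=(2+i)/5$, but for no $w\in R[i]$. So the unimodular forms $x^\sigma x'$ and
$-x^\sigma x'$ on $A$ are isometric over $\Q$ and not over $R$. Here $b=1$ and
$B$ is not split; in Example~\ref{EX:split}, $b=2$ and $B$ is split. In both
examples there are exactly two classes.
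\end{example}

\begin{remark}\label{RM:gap}
The proof of \cite[Th.~3.1]{BF} starts by passing to completions
(Reduction~1). For this it quotes \cite[Th.~6.7]{BFp}, according to which
unimodular forms over a hereditary order are isometric once they are isometric
over $F$ and over all $\hat R_\fp$. Example~\ref{EX:split} contradicts that
statement as well: the matrices $\mat{1}{3}{1/2}{5/2}$ and
$\mat{1}{5}{1/2}{3/2}$ are isometries over $\Z_3$ and $\Z_5$, respectively.
Their determinants are $1$ and $-1$, and by Proposition~\ref{PR:signs} neither
sign can be changed. The cohomological restatement \cite[Th.~5.3]{BF} fails for
the same forms. The obstruction comes from the two components of the orthogonal
group, so these examples do not address the question on connected groups raised
in \cite[Question~6.4]{BF}.
\end{remark}

\end{document}
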